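# Deformation theory of noncommutative curve singularities

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1.** Gaitsgory [Ga] showed that deformations of a quasi-coherent sheaf of associative algebras $A$ are governed by the cohomology groups $H^i_A(A)$ of its cotangent complex. For an algebra over a field and $i\ge1$, these are the Hochschild groups $HH^{i+1}(A)$ of [Ge]. This theory explains how to pass from one level of a deformation to the next, but not what the outcome can be. Can a singular algebra be rigid? Which rings occur as bases of versal deformations? We take up both questions for sheaves of associative algebras on a curve.

Throughout, $k$ is an algebraically closed field of characteristic zero.

**Definition.** A *noncommutative curve singularity* is a $k[z]$-algebra $\Lambda$, free of finite rank, such that $\Lambda[z^{-1}]$ is separable over $k[z,z^{-1}]$ and $\Lambda/z\Lambda$ is a local ring.

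We deform $\Lambda$ as an associative $k$-algebra, over commutative Artinian local $k$-algebras. If $\Lambda$ is commutative, then $\operatorname{Spec}\Lambda$ is a reduced curve which is smooth away from one point. A long-standing conjecture says that such a curve is rigid only if it is smooth [GLS, Gr]. Locality of the fiber excludes the cheap examples, such as the path algebra of an oriented cycle.

**0.2.** Our main result is that every singularity defined over $\mathbb Q$ occurs as a versal base, with no additional smooth factor.

**Theorem A.** *Let $S$ be a scheme of finite type over $\mathbb Q$ and let $s\in S(k)$. There is a noncommutative curve singularity whose versal deformation ring (the hull in the sense of* [Sch1]*) is isomorphic to $\widehat{\mathcal O}_{S_k,s}$.*

Taking $S$ to be a point, we get a rigid singularity. Taking $S=\operatorname{Spec}\mathbb Q[u]/(u^{N+1})$, we get one whose nonzero first order deformations all prolong to level $N$ and never to level $N+1$.

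For rigidity there is a small explicit example, in which the obstruction group vanishes as well.

**Theorem B.** *Let $2\le a<b$ be coprime, and let $\alpha,\beta\in k$ be roots of unity of orders $a,b$. The algebra*
$$\Lambda=k\langle t,x,y\rangle\big/\big(xt-\alpha tx,\ \ yt-\beta ty,\ \ \beta xy-\alpha yx,\ \ x^a-t^a,\ \ y^b-t^b\big)$$
*is a prime noncommutative curve singularity of infinite global dimension. It satisfies*
$$HH^n(\Lambda)=0\quad\text{for } 2\le n<2a,\qquad HH^{2a}(\Lambda)\ne0 .$$

Thus the associative version of the conjecture fails already for a twisted complete intersection in three variables. Commutative singular complete intersections are never rigid.

Dimension one is the natural place for these questions. A semiprime algebra of finite type which is finite over its center is separable if the center has dimension zero. If the center has dimension at least two, its $HH^2$ is infinite dimensional (4.4).

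**0.3.** The paper is arranged as follows.

Section 1 collects what we need about Hochschild cohomology of graded algebras and their twists by a bicharacter.

In Section 2 we adjoin two variables to a graded curve and twist the result, so that most homogeneous components of the Hochschild cohomology vanish. Theorem B follows.

In Section 3 we encode $(S,s)$ in a graded Gorenstein curve. The main difficulty is to do so without creating extra parameters.

In Section 4 we show that the twist of this curve has only graded deformations, and we compute them. This proves Theorem A.

**0.4.** We do not settle the conjecture for commutative curves. The twist is essential to every vanishing statement below.

**0.5.** Rigid commutative singularities exist in dimension at least three [Sch2] and among non-normal surfaces [Ri]. Chen, Hu, Wu and Yau recently proved that no normal surface singularity is rigid [CHWY]. For curves, non-rigidity is known in special classes, for instance almost complete intersections [He]. The related conjecture of Berger was disproved by Gao [Gao].

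Universality up to smooth factors is due to Mnëv [Mn] for configurations and to Vakil [Va] for many moduli spaces. Our encoding of equations in 3.1 follows their pattern.

That twisting can destroy Hochschild cohomology is known from quantum complete intersections [BGMS, BE] and from orbifolds with discrete torsion [VW, CGW]. Lemma 1.2 is a variant of the decompositions in [BO, BW].

## 1. Preliminaries on graded algebras

**1.1.** Let $G$ be a finite abelian group and $\Gamma=\mathbb Z\times G$. We write $\gamma=(l(\gamma),\bar\gamma)$ for elements of $\Gamma$. "Graded" means $\Gamma$-graded, and $|r|$ is the degree of $r$. A graded algebra is *connected* if its part in degrees $l\le 0$ is $k$.

The connected algebras $\Lambda$ that we consider are finite over a finitely generated central graded subalgebra. Hence $\Lambda$ has a resolution by finitely generated graded free bimodules. For a graded bimodule $M$ it follows that
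$$HH^n(\Lambda,M)=\bigoplus_{\gamma}HH^n(\Lambda,M)_\gamma ,$$
where the summand is computed by homogeneous cochains of degree $\gamma$.

Let $R$ be commutative, $M$ a graded $R$-module and $g:\Gamma\to k^*$ a character. We abbreviate $g(|r|)$ to $g(r)$. We denote by $M_g$ the bimodule $M$ with action $r\cdot m\cdot r'=g(r)\,rr'm$.

**1.2.** Let $\sigma:\Gamma\times\Gamma\to k^*$ be a bicharacter. The *twist* $R^\sigma$ is $R$ with the product $r*r'=\sigma(|r|,|r'|)\,rr'$. Put
$$g_\gamma(\delta)=\sigma(\delta,\gamma)\,\sigma(\gamma,\delta)^{-1}.$$

**Lemma.** *For commutative $R$ we have $HH^n(R^\sigma)_\gamma\simeq HH^n(R,R_{g_\gamma})_\gamma$.*

*Proof.* Given a cochain of degree $\gamma$, multiply its value on elements of degrees $\delta_1,\dots,\delta_n$ by
$$s(\delta_1,\dots,\delta_n)=\prod_p\sigma(\gamma,\delta_p)\prod_{p<q}\sigma(\delta_p,\delta_q).$$
Apply the Hochschild differential of $R^\sigma$ and evaluate on elements of degrees $\delta_0,\dots,\delta_n$. Every term is $s(\delta_0,\dots,\delta_n)$ times the corresponding term for $R$, except that the first term has the additional factor $g_\gamma(\delta_0)$. QED

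**1.3. Lemma.** *Let $R$ be commutative and connected. Let $f\in R$ be a homogeneous nonzerodivisor with $g(f)\ne1$, and put $A=R/fR$. Then*
$$HH^n(R,R_g)_\gamma\simeq HH^{n-1}(A,A_g)_{\gamma+|f|}.$$

*Proof.* In $P=R\otimes R$ put $u=f\otimes1-1\otimes f$ and $v=f\otimes1-g(f)\,1\otimes f$. Since $R$ is free over $k[f]$, this is a regular sequence, and $P/(u,v)=A\otimes A$.

The element $u$ kills $R$ and acts on $R_g$ as a nonzero multiple of $f$. The element $v$ kills $R_g$ and acts on $R$ as a nonzero multiple of $f$. The two change of rings isomorphisms of [Mat, §18, Lemma 2] therefore give
$$\operatorname{Ext}^n_P(R,R_g)\simeq\operatorname{Ext}^{n-1}_{P/u}(R,A_g)\simeq\operatorname{Ext}^{n-1}_{A\otimes A}(A,A_g).$$
The first of them shifts degrees by $|u|=|f|$. QED

**1.4. Lemma.**

1. *Let $A=k[x]/(x^a)$ with $x$ homogeneous and $g(x)^a\neq1$. Then $HH^*(A,A_g)$ is spanned by the class $x^{a-1}\in HH^0$.*
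2. *Let $A$ be commutative, connected, finite dimensional and self-injective, with maximal ideal $\mathfrak m$. Suppose that $g(u)\ne1$ and $g(u)g(v)\ne1$ for all nonzero homogeneous $u,v\in\mathfrak m$. Then $HH^1(A,A_g)=0$.*

*Proof.* (1) Put $\lambda=g(x)$. The periodic resolution of $A$ gives the complex $A\to A\to\cdots$ whose differentials are alternately $(\lambda-1)x$ and $(1+\lambda+\dots+\lambda^{a-1})x^{a-1}$. Both scalars are nonzero.

(2) A cocycle satisfies $D(uv)=g(u)uD(v)+D(u)v$. For homogeneous $u\in\mathfrak m$ write $D(u)=(g(u)-1)\varphi(u)$. The identity $D(uv)=D(vu)$ gives $u\varphi(v)=v\varphi(u)$. Hence
$$(g(u)g(v)-1)\,\varphi(uv)=D(uv)=(g(u)g(v)-1)\,u\varphi(v).$$
So $\varphi:\mathfrak m\to A$ is $A$-linear. As $A$ is self-injective, $\varphi$ is multiplication by an element of $A$. Then $D$ is the coboundary of that element. QED

**1.5.** Let $\mathrm{Def}_\Lambda$ be the functor of isomorphism classes of flat deformations of $\Lambda$. Let $\mathrm{Def}^{gr}_\Lambda$ be the functor of graded deformations up to graded isomorphism. Twisting makes sense over any base, so $\mathrm{Def}^{gr}_{R^\sigma}\simeq\mathrm{Def}^{gr}_R$.

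**Lemma.** *If $HH^2(\Lambda)=HH^2(\Lambda)_0$, then $\mathrm{Def}^{gr}_\Lambda\to\mathrm{Def}_\Lambda$ is smooth and bijective on tangent spaces.*

*Proof.* The tangent spaces are $HH^2(\Lambda)_0$ and $HH^2(\Lambda)$. Let $B\to B/I$ be a small extension, and let $\Lambda_B$ be a deformation whose reduction modulo $I$ is graded. The obstruction to a graded lift of this reduction lies in $HH^3(\Lambda)_0\otimes I$. It is zero, because its image in $HH^3(\Lambda)\otimes I$ is zero.

So a graded lift exists. It differs from $\Lambda_B$ by an element of $HH^2(\Lambda)\otimes I=HH^2(\Lambda)_0\otimes I$. Correcting it by a cocycle of degree zero gives a graded lift isomorphic to $\Lambda_B$. QED

## 2. The twisting construction

**2.1.** Fix pairwise coprime integers $a,b\ge2$ and $c\ge1$, and roots of unity $\alpha,\beta,\zeta$ of these orders. Let $G=\mathbb Z/a\times\mathbb Z/b\times\mathbb Z/c$, and write $\gamma=(l,i,j,h)$. The character $\psi(\gamma)=\alpha^i\beta^j\zeta^h$ is faithful on $G$. Put
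$$\sigma(\gamma,\delta)=\psi(\gamma)^{l(\delta)},\qquad\text{so that}\qquad g_\gamma(\delta)=\psi(\delta)^{l(\gamma)}\,\psi(\gamma)^{-l(\delta)}.$$

Let $C=k^d$ with the componentwise product, and let $K=C\otimes k[\Gamma]$. Each component $K_\gamma$ is a copy of $C$. Denote by $t,x,y\in k[\Gamma]$ the monomials of degrees
$$(1,0,0,0),\qquad(1,1,0,0),\qquad(1,0,1,0).$$
They satisfy $x^a=t^a$ and $y^b=t^b$.

Let $R'\subset K$ be a connected graded subalgebra concentrated in the degrees $(l,0,0,h)$. We assume that it contains $t$, and that it contains $K_{(l,0,0,h)}$ for all large $l$. Define
$$R=R'[x,y]\subset K,\qquad \Lambda=R^\sigma,\qquad A'=R'/tR'.$$
The ring $R$ is free over $R'$ on the monomials $x^py^q$ with $0\le p<a$ and $0\le q<b$. Hence
$$A:=R/tR=A'\otimes k[x]/(x^a)\otimes k[y]/(y^b).$$

The algebra $\Lambda$ is a noncommutative curve singularity with $z=t^{abc}$. Indeed, $z$ is central and $\Lambda$ is free of finite rank over $k[z]$. The quotient $\Lambda/z\Lambda$ is connected and finite dimensional, hence local.

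Finally, $\Lambda[z^{-1}]=C\otimes k[\Gamma]^\sigma$. The algebra $k[\Gamma]^\sigma$ is the skew Laurent polynomial ring over $k[G]\simeq k^{abc}$ in which $t$ permutes the factors cyclically. So it is the algebra of $abc\times abc$ matrices over $k[z,z^{-1}]$.

**2.2. Proposition.** *Let $\gamma=(l,i,j,h)$ and $g=g_\gamma$.*

1. *If $\bar\gamma=0$ and $ab\nmid l$, then $HH^*(\Lambda)_\gamma=0$.*
2. *If $\bar\gamma\ne0$, then $HH^*(\Lambda)_\gamma=0$ unless $i=j=-1$. In that case $HH^n(\Lambda)_\gamma$ is isomorphic to a homogeneous component of $HH^{n-1}(A',A'_g)$.*

*Proof.* By Lemma 1.2 we may work with $HH^n(R,R_g)_\gamma$.

(1) Suppose $a\nmid l$. Then $g(x)=\alpha^l\neq1$, and Lemma 1.3 identifies our group with a component of degree $\gamma+|x|$ in the cohomology of $R/xR$. All degrees occurring in $R/xR$ have second coordinate $0$. The degree $\gamma+|x|$ has second coordinate $1$, so this component is zero. If $b\nmid l$, use $y$ in the same way.

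(2) Here $g(t)=\psi(\gamma)^{-1}\ne1$, so our group is $HH^{n-1}(A,A_g)_{\gamma+|t|}$. Apply the Künneth formula to the three tensor factors of $A$. Only the factor $k[x]/(x^a)$ contributes to the coordinate $i$ of the degree, and only $k[y]/(y^b)$ contributes to $j$. Moreover,
$$g(x)^a=\psi(\gamma)^{-a},\qquad g(y)^b=\psi(\gamma)^{-b}.$$

Suppose that our group is nonzero. If $(j,h)\ne0$, then $g(x)^a\neq1$, and Lemma 1.4(1) forces $i=-1$. Likewise, $(i,h)\ne0$ forces $j=-1$. One of these two hypotheses holds, and the conclusion of each implies the hypothesis of the other. Thus $i=j=-1$, and the last two factors contribute only the class $x^{a-1}y^{b-1}$ in cohomological degree zero. QED

**2.3. Proof of Theorem B.** Take $c=d=1$ and $R'=k[t]$. Then
$$R=k[t,x,y]/(x^a-t^a,\ y^b-t^b).$$
After rescaling $x$ and $y$, its twist is the algebra in the theorem. It is prime because it is an order in a matrix algebra. Twisting gives an equivalence of the categories of graded modules that preserves free modules. Since $R$ is not regular, $k$ has infinite projective dimension over $\Lambda$.

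Let $n\geq2$. We have $A'=k$, so by 2.2 only the degrees $\gamma=(l,0,0,0)$ with $ab\mid l$ contribute to $HH^n(\Lambda)$. For these $g_\gamma=1$, and we must compute $HH^n(R)_\gamma$.

By the standard description of Hochschild cohomology of a complete intersection [BR], $HH^*(R)$ is the cohomology of
$$R[\chi_1,\chi_2]\otimes\textstyle\bigwedge(\partial_t,\partial_x,\partial_y).$$
Here the $\partial$'s have cohomological degree $1$ and the $\chi$'s have cohomological degree $2$. The differential is the $R[\chi_1,\chi_2]$-linear derivation with
$$\partial_x\mapsto ax^{a-1}\chi_1,\qquad \partial_y\mapsto by^{b-1}\chi_2,\qquad \partial_t\mapsto-at^{a-1}\chi_1-bt^{b-1}\chi_2 .$$
The internal degrees are $|\partial_v|=-|v|$, $|\chi_1|=-a|t|$ and $|\chi_2|=-b|t|$. The part of this complex with $\bar\gamma=0$ is
$$k[t,\chi_1,\chi_2]\otimes\textstyle\bigwedge(\partial_t,\ x\partial_x,\ y\partial_y).$$

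Suppose $l\ge0$, and put $w_1=t^a\chi_1$, $w_2=t^b\chi_2$. The component of degree $l$ is
$$t^l\cdot k[w_1,w_2]\otimes\textstyle\bigwedge(t\partial_t,\ x\partial_x,\ y\partial_y).$$
This is the Koszul complex of $(-aw_1-bw_2,\ aw_1,\ bw_2)$ over $k[w_1,w_2]$. Its cohomology lies in degrees $0$ and $1$.

Suppose $l\le-ab$. A monomial with $m$ factors $\chi$ has $l\ge-1-bm$, so $m\ge a$. Hence the component of degree $l$ vanishes in cohomological degrees below $2a$. In particular the cocycle $\chi_2^a$, which has $l=-ab$, is not a coboundary. QED

## 3. Gorenstein filtrations

**3.0.** From now on $C=k^3$. The letter $B$ denotes an Artinian local $k$-algebra, and a *line* is a direct summand of rank one in $B^3$. We first encode $(S,s)$ by lines, and then build a self-dual multiplicative filtration out of these lines.

**3.1.** A *configuration* is a finite set $V$ together with a finite set $\mathcal T$ of multisets $\tau$, each consisting of at most three elements of $V$. A *realization* over $B$ consists of lines $L_v$ for $v\in V$ and a surjective functional $\eta:B^3\to B$, taken up to a unit, such that
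$$\eta\Big(\prod_{v\in\tau}L_v\Big)=0\qquad\text{for all }\tau\in\mathcal T.$$

**Proposition.** *There is a configuration with a realization over $k$ such that:*

1. *$\eta$ is the sum of the coordinates;*
2. *each $L_v$ is spanned by a vector with at most one zero coordinate;*
3. *the functor of liftings of this realization is pro-represented by $\widehat{\mathcal O}_{S_k,s}$.*

*Proof.* We may assume that $S$ is affine and is defined by equations of the two forms
$$\lambda_i+\lambda_j+\lambda_m=0,\qquad \lambda_i\lambda_j+\lambda_m+1=0,$$
where indices may repeat. Indeed, such equations successively define new variables equal to $0$, to $-1$, and to negatives, sums and products of earlier variables. They can also set a variable equal to zero.

We build the configuration in three steps, denoting a line by a generator.

*Step 1.* Take $e=(1,\rho,\rho^2)$ and $e'=e^2$, where $\rho$ is a primitive cube root of unity. Impose that $\eta$ kills
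$$e,\quad e',\quad e^2,\quad e'^2,\quad e^2e',\quad ee'^2 .$$
Consider a lifting over $B$. The pairing $\eta(uv)$ is perfect, and both $1$ and $ee'$ are orthogonal to the rank two summand spanned by $e,e'$. So $ee'$ is a scalar, and $\eta(e^n)=0$ for $n=\pm1,\pm2$.

Let $e^3-s_1e^2+s_2e-s_3=0$ be the characteristic equation of $e$. Multiply it by $e^{-1}$ and by $e^{-2}$ and apply $\eta$. Since $\eta(1)$ is a unit, we get $s_1=s_2=0$. Thus $e^3$ is a scalar. Roots of unity lift uniquely, so the lines $e,e'$ are constant. Hence so is $\eta$.

*Step 2.* Take $\kappa_1=(0,1,-1)$, $\kappa_2=(1,0,-1)$ and $\kappa_3=(1,-1,0)$. Impose $\eta(\kappa_r)=\eta(\kappa_r^3)=0$. For a vector $(X,Y,Z)$ these conditions read $X+Y+Z=0$ and $3XYZ=0$. Two of the coordinates are units, so the three lines are constant.

*Step 3.* For every variable $\lambda_i$ take
$$P_i^1=(\lambda_i,1,1),\qquad P_i^2=(1,\lambda_i,1),\qquad P_i^3=(1,1,\lambda_i),$$
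evaluated at $s$. Impose $\eta(P_i^r\kappa_r)=0$ for $r=1,2,3$, and
$$\eta(P^1_iP^2_i\kappa_3)=\eta(P^1_iP^3_i\kappa_2)=0 .$$
These conditions say exactly that the lifted lines have the displayed form with one common $\lambda_i\in B$. The equations of $S$ are then imposed by means of
$$\eta(P^1_iP^2_jP^3_m)=\lambda_i+\lambda_j+\lambda_m,\qquad \eta(P^1_iP^1_jP^2_m)=\lambda_i\lambda_j+\lambda_m+1 .$$
QED

**3.2.** We will place these lines in different degrees of a cyclic group $\mathbb Z/c$, which we call *colors*. We also add auxiliary lines equal to $k\cdot1$. They adjust the colors, and relations among them prevent them from moving.

**Lemma.** *There exist a prime $c>19$, a finite set $U$ disjoint from $V$ with a distinguished element $o$, a map $\operatorname{col}:V\sqcup U\to\mathbb Z/c$ with $\operatorname{col}(o)=0$, and an element $h_*\in\mathbb Z/c$, with the following properties. Repetitions are allowed in all tuples, and the color of a tuple is the sum of the colors of its entries.*

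1. *Two pairs of the same color contain the same elements of $V$, counted with multiplicity.*
2. *The multisets formed by the elements of $V$ in the quintuples of color $h_*$ are exactly the members of $\mathcal T$.*
3. *Let $E_u\subset B^3$, $u\in U$, be lines lifting $k\cdot1$, with $E_o=B\cdot1$. Suppose that $E_uE_{u'}$ depends only on the color of the pair $(u,u')$. Then $E_u=B\cdot1$ for all $u$.*

*Proof.* Let $c\equiv1\pmod4$ be a large prime, and put $n_*=(c+3)/2$, an even number. Let $N$ consist of $1,2,3,n_*$ and the integers that occur when $n_*/2$ is reached from $1$ by the binary method of doubling and adding one. Then $|N|=O(\log c)$, and every element of $N$ other than $1$ is a sum of two elements of $N$.

A sum of two elements of $N$ either equals $c+3$ or lies between $2$ and $3(c+3)/4$. In particular,

$(\ast)$ no sum of two elements of $N$ is congruent to $1$ modulo $c$.

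Let $U=\{o\}\sqcup(\mathcal T\times\{1,2\}\times N)$. At first we regard the colors as linear forms over $\mathbb F_c$ in independent variables $h_*$, $h_v$ ($v\in V$) and $p_\tau$ ($\tau\in\mathcal T$). With $h_\tau=\sum_{v\in\tau}h_v$, put
$$\operatorname{col}(v)=h_v,\qquad \operatorname{col}(\tau,1,n)=np_\tau,\qquad \operatorname{col}(\tau,2,n)=n(h_*-p_\tau-h_\tau).$$

Consider the form $h_*$ together with all sums of five colors. These give $O((\log c)^{10})$ pairs of distinct forms. Fewer than $c$ hyperplanes cannot cover a vector space over $\mathbb F_c$. So for large $c$ we can give the variables values at which distinct forms on this list stay distinct. Sums of two colors are on the list, because $\operatorname{col}(o)=0$. It therefore suffices to check (1) and (2) for identities between forms.

In such an identity, move all the colors to one side. Let $n_\tau\in\mathbb F_c$ be the total signed multiplier of the terms $(\tau,2,n)$. The coefficient of $p_\tau$ shows that the terms $(\tau,1,n)$ have the same total multiplier. Call $\tau$ *active* if $n_\tau\ne0$. An active $\tau$ uses at least two terms. The terms belonging to an inactive $\tau$ cancel.

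In case (1) there are four terms, and the coefficient of $h_*$ gives $\sum n_\tau=0$. So there are either two active $\tau$ or none. If there are two, no element of $V$ occurs. If there are none, the terms from $V$ cancel among themselves.

In case (2) there are five terms, and $\sum n_\tau=1$. Suppose that two multisets $\tau,\tau'$ are active. Each uses at most three terms, so each has a single term of one of the two types. Hence $n_\tau,n_{\tau'}\in N$ modulo $c$, contrary to $(\ast)$. So exactly one $\tau$ is active, and $n_\tau=1$. The terms from $V$ then add up to $h_\tau$, which means that they form $\tau$. Conversely, $\tau$ together with $(\tau,1,1)$, $(\tau,2,1)$ and copies of $o$ is a quintuple of color $h_*$.

For (3), fix $\tau$ and $\epsilon\in\{1,2\}$, and write $E_n=E_{(\tau,\epsilon,n)}$. If $n,n'$ and $n+n'$ lie in $N$, then $E_nE_{n'}=E_{n+n'}E_o$. Hence $E_n=E_1^n$ for all $n\in N$. Also $E_{n_*}^2=E_3E_o$, so $E_1^c=B\cdot1$. Since roots of unity lift uniquely, $E_1=B\cdot1$. QED

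**3.3.** Consider a lifting over $B$ of the realization in 3.1, and put $L_u=B\cdot1$ for $u\in U$. We define submodules $M_j^h\subset B^3$ for $j\ge0$ and $h\in\mathbb Z/c$.

- For $j\le2$, $M_j^h$ is the sum of all products of $j$ of the lines $L_v$, $v\in V\sqcup U$, of total color $h$. The empty product is $B\cdot1$.
- For $3\le j\le5$, $M_j^h=(M_{5-j}^{h_*-h})^\perp$ with respect to the pairing $\eta(uv)$.
- For $j\ge6$, $M^h_j=B^3$.

By 3.1(2), the product of two of our lines is a line. By 3.2(1), each nonzero $M_j^h$ with $j\le2$ is therefore a line. So all the $M_j^h$ are direct summands.

Call a family of direct summands *multiplicative* if
$$1\in M_0^0,\qquad M_j^h\subset M_{j+1}^h,\qquad M_i^h\,M_j^{h'}\subset M_{i+j}^{h+h'}.$$

**Proposition.** *The family just defined is multiplicative. The construction is a bijection from the liftings of the realization over $k$ to the multiplicative liftings of the corresponding family over $k$.*

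*Proof.* The product rule is clear if $i+j\le2$ or $i+j\ge6$. Otherwise we must show that $\eta$ kills the product of $M_i$, $M_j$ and $M_{5-i-j}$ in total color $h_*$.

If $i,j\le2$, this is spanned by products of five lines, and 3.2(2) applies. If $j\ge3$, then $M_iM_{5-i-j}\subset M_{5-j}$, and the definition of $M_j$ applies. The case $i\ge3$ is symmetric. The inclusions $M_j^h\subset M_{j+1}^h$ follow, since $1\in M_1^0$.

Now let a multiplicative lifting be given. Put $L_v=M_1^{\operatorname{col}(v)}$ for $v\in V\sqcup U$, and let $\eta$ be a functional with kernel $M_5^{h_*}$. The line $L_vL_{v'}$ is contained in the line $M_2^{\operatorname{col}(v)+\operatorname{col}(v')}$, so the two are equal. By 3.2(3), $L_u=B\cdot1$ for $u\in U$.

A product of five lines of total color $h_*$ lies in $M_5^{h_*}$. So by 3.2(2) we have a realization. For $3\le j\le5$, multiplicativity gives $M_j^h\subset(M_{5-j}^{h_*-h})^\perp$, and these are summands of equal rank. Thus the given family comes from this realization. The two constructions are inverse to each other. QED

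## 4. Deformation theory

**4.1.** We apply 2.1 with $d=3$, with the prime $c$ of 3.2, and with
$$a=17,\qquad b=18,\qquad w=19 .$$
Using the family $M_j^h$ over $k$, define $R'$ by
$$R'_{(l,0,0,h)}=M^h_{\lfloor l/w\rfloor}\subset C=K_{(l,0,0,h)}\qquad(l\ge0).$$
By 3.3 this is a subalgebra satisfying the assumptions of 2.1.

The algebra $A'=R'/tR'$ is $\bigoplus_{j,h} M_j^h/M^h_{j-1}$, with the $j$-th piece in degree $l=jw$. The functional $\eta$ pairs $M_j^h/M_{j-1}^h$ perfectly with $M_{6-j}^{h_*-h}/M_{5-j}^{h_*-h}$. Hence $A'$ is self-injective, with top degree $6w=114$. The algebra $A=R/tR$ has top degree $114+16+17=147$.

The numbers were chosen so that $a,b<w$ and $2\cdot147<ab=306$.

We also note that $K$ is a localization of $R$ and is smooth of dimension one. Hence, for every character $g$,
$$HH^2(R,K_g)=HH^2(K,K_g)=0. \tag{1}$$

**4.2. Proposition.** *We have $HH^2(\Lambda)_\gamma=0$ for every $\gamma\ne0$.*

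*Proof.* Put $g=g_\gamma$ and $l=l(\gamma)$.

Suppose $\bar\gamma\ne0$. By 2.2(2) we may assume $i=j=-1$, and it suffices to prove $HH^1(A',A'_g)=0$. For $\delta=(m,0,0,h')$, the number $g(\delta)$ is $(\alpha\beta)^m$ times a $c$-th root of unity. So $g(\delta)\neq1$ for $0<m<ab$. Since $2\cdot114<ab$, Lemma 1.4(2) applies.

Suppose $\bar\gamma=0$. By 2.2(1) we may assume $|l|\ge ab=306$. By 1.2, we have to show that $HH^2(R,R_g)_\gamma=0$.

Let $l\ge306$. By (1), our group is a quotient of $HH^1(R,(K/R)_g)_\gamma$. But $K/R$ vanishes in degrees $\ge147$, so there are no nonzero cochains of degree $\gamma$.

Let $l\le-306$. The second term of the minimal bimodule resolution of $R$ is generated by $\operatorname{Tor}_2^R(k,k)$. Since $t$ is a nonzerodivisor, this graded space is a subquotient of the sum of $\operatorname{Tor}_2^A(k,k)$ and $\operatorname{Tor}^A_1(k,k)$, the latter shifted by $|t|$. The bar complex of $A$ shows that its degrees are at most $2\cdot147$. A homomorphism of degree $\gamma$ thus sends the generators to negative degrees, where $R$ is zero. QED

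**4.3. Proof of Theorem A.** Let $\mathrm{Sub}(B)$ be the set of graded $B$-subalgebras $R_B\subset K\otimes B$ which contain $t$ and whose components are direct summands lifting those of $R$. We prove two claims.

**Claim 1.** *The functor $\mathrm{Sub}$ is pro-represented by $\widehat{\mathcal O}_{S_k,s}$.*

Let $R_B\in\mathrm{Sub}(B)$. Its component of degree $|x|$ is a line $B\xi x$, with $\xi\in B^3$ lifting $1$. Since $a<w$, its component of degree $a|t|$ is the line $Bt^a$. So $\xi^a$ is a scalar, and therefore $\xi$ is a scalar. Thus $x\in R_B$. In the same way $y\in R_B$.

Multiplication by $t$, $x$ and $y$ now gives inclusions between the components of $R_B$. An inclusion between summands of equal rank is an equality. Hence $R_B$ is obtained by the formulas of 2.1 and 4.1 from the multiplicative family
$$M_j^h=(R_B)_{(jw,0,0,h)}.$$
Conversely, every multiplicative lifting gives an element of $\mathrm{Sub}(B)$. The claim follows from 3.3 and 3.1.

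**Claim 2.** *The map $\mathrm{Sub}\to\mathrm{Def}^{gr}_R$ is smooth and bijective on tangent spaces.*

Let $B\to B/I$ be a small extension and let $R_B$ be a graded associative deformation of $R$. Suppose that its reduction modulo $I$ is identified with an element of $\mathrm{Sub}(B/I)$. The obstruction to lifting this identification to a graded homomorphism $R_B\to K\otimes B$ lies in $HH^2(R,K)_0\otimes I$, which is zero by (1).

A lift is injective, and the components of its image are direct summands, because this holds modulo the maximal ideal. The component of degree $|t|$ is $B\xi t$ with $\xi\in1+I\otimes C$. Compose the lift with the automorphism of $K\otimes B$ which multiplies degree $\gamma$ by $\xi^{-l(\gamma)}$. The image then lies in $\mathrm{Sub}(B)$. This proves smoothness, and with it surjectivity on tangent spaces.

Suppose that an element of $\mathrm{Sub}(k[\varepsilon])$ is trivial as a graded deformation. Then it is the image of $R[\varepsilon]$ under $1+\varepsilon D$, where $D:R\to K$ is a derivation of degree zero. This derivation extends to $K$ and kills the separable algebra $C\otimes k[G]$. So it acts on degree $\gamma$ as $l(\gamma)f$ for some $f\in C$. The image contains $t$, which forces $f\in k$. The image is therefore $R[\varepsilon]$ itself. This proves Claim 2.

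By 1.5 and 4.2, the composition
$$\mathrm{Sub}\longrightarrow\mathrm{Def}^{gr}_R\simeq\mathrm{Def}^{gr}_\Lambda\longrightarrow\mathrm{Def}_\Lambda$$
is smooth and bijective on tangent spaces. By Claim 1, $\widehat{\mathcal O}_{S_k,s}$ is a hull of $\mathrm{Def}_\Lambda$. By 2.1, $\Lambda$ is a noncommutative curve singularity. QED

**4.4.** We close with the statement about higher dimensions used in 0.2.

**Proposition.** *Let $\Lambda$ be a finitely generated semiprime $k$-algebra which is finite over its center $Z$. If $\dim Z\ge2$, then $HH^2(\Lambda)$ is infinite dimensional.*

*Proof.* The ring $Z$ is reduced and finitely generated, and $\Lambda$ is Azumaya over a dense smooth open subset of $\operatorname{Spec}Z$. Choose a closed point $p$ of this subset on a component of dimension at least two.

Ext groups of finite modules commute with completion at $(p,p)$, and the completion of $\Lambda$ at $p$ is a matrix algebra over $\widehat Z_p$. By Morita invariance and the Koszul resolution of the diagonal, the completion of $HH^2(\Lambda)$ at $p$ is the second exterior power of the completed tangent module. This is a nonzero free $\widehat Z_p$-module. QED

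## References

[BE] P. A. Bergh, K. Erdmann, *(Co)homology of quantum complete intersections*, arXiv:0709.3029.

[BGMS] R.-O. Buchweitz, E. Green, D. Madsen, Ø. Solberg, *Finite Hochschild cohomology without finite global dimension*, Math. Res. Lett. 12 (2005).

[BO] P. A. Bergh, S. Oppermann, *Cohomology of twisted tensor products*, J. Algebra 320 (2008).

[BR] R.-O. Buchweitz, C. Roberts, *The multiplicative structure on Hochschild cohomology of a complete intersection*, J. Pure Appl. Algebra 219 (2015).

[BW] B. Briggs, S. Witherspoon, *Hochschild cohomology of twisted tensor products*, Math. Z. 301 (2022).

[CGW] A. Căldăraru, A. Giaquinto, S. Witherspoon, *Algebraic deformations arising from orbifolds with discrete torsion*, J. Pure Appl. Algebra 187 (2004).

[CHWY] B. Chen, W. Hu, P. Wu, S. S.-T. Yau, *Non-rigidity of normal surface singularities*, arXiv:2612.41770.

[Ga] D. Gaitsgory, *Grothendieck topologies and deformation theory II*, Compositio Math. 106 (1997).

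[Gao] Y. Gao, *Counterexamples to Berger's conjecture and its Artinian analogue*, arXiv:2612.33754.

[Ge] M. Gerstenhaber, *On the deformation of rings and algebras*, Ann. of Math. 79 (1964).

[GLS] G.-M. Greuel, C. Lossen, E. Shustin, *Introduction to Singularities and Deformations*, Springer, 2007.

[Gr] G.-M. Greuel, *Deformation and smoothing of singularities*, arXiv:1903.03661.

[He] J. Herzog, *Eindimensionale fast-vollständige Durchschnitte sind nicht starr*, Manuscripta Math. 30 (1979/80).

[Mat] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Mn] N. Mnëv, *The universality theorems on the classification problem of configuration varieties and convex polytopes varieties*, Lecture Notes in Math. 1346, Springer, 1988.

[Ri] D. S. Rim, *Torsion differentials and deformation*, Trans. Amer. Math. Soc. 169 (1972).

[Sch1] M. Schlessinger, *Functors of Artin rings*, Trans. Amer. Math. Soc. 130 (1968).

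[Sch2] M. Schlessinger, *Rigidity of quotient singularities*, Invent. Math. 14 (1971).

[Va] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006).

[VW] C. Vafa, E. Witten, *On orbifolds with discrete torsion*, J. Geom. Phys. 15 (1995).
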